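# Exact energy and shape of large self-bound droplets of ultracold lanthanides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly magnetic atoms form droplets that hold together without a trap. We determine the energy and shape of these droplets at large atom number $N$, rigorously within extended Gross–Pitaevskii theory. The leading correction to the bulk energy grows as $N^{5/7}(\ln N)^{1/7}$, and we obtain both its prefactor and the constant that accompanies the logarithm. The rescaled density converges to the solid swept out by one arch of a cycloid rotated about the magnetic field. The aspect ratio falls as $N^{-1/7}(\ln N)^{-3/7}$, in place of the $N^{-1/4}$ law proposed for dipolar gases. No ansatz, symmetry or bound on the size of the cloud is assumed. The proof also applies to uniformly magnetized domains, for which it removes a confinement hypothesis from the known leading-order result and supplies the next order.

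## Introduction

Condensates of dysprosium and erbium can be tuned so that dipolar attraction overcomes contact repulsion. Quantum fluctuations then halt the collapse and leave a self-bound droplet [1–5]. The review by Norcia and Ferlaino [1] presents these droplets as a central consequence of the large lanthanide magnetic moment, and explains why they are stable. It does not determine how strongly a large droplet is bound, or what shape it takes.

For an ordinary liquid the answers are a surface energy proportional to $N^{2/3}$ and a sphere. For dipolar gases, ground states are known to exist above a critical atom number [6], but their large-$N$ form has been inferred from fits and scaling arguments. Fits to numerical solutions give a width $\sim N^{1/4}$ and a length $\sim N^{1/2}$ [7,8]. A thermodynamic argument gives the corresponding aspect ratio $\sim N^{-1/4}$ [9].

The closest rigorous work concerns a simpler system, an incompressible magnetized domain with a sharp boundary. Knüpfer and Nolte showed that its energy scales with volume as $V^{5/7}(\ln V)^{1/7}$ [10]. Knüpfer and Stantejsky derived the leading-order limit functional, which depends only on the cross-sectional area [11]. Their theorem assumes that the rescaled domains remain in a fixed bounded region. They leave open both the removal of this assumption and the axial symmetry of the optimal domain.

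Here we treat the compressible quantum droplet, with its diffuse surface, and go beyond these results in three ways. We need no confinement assumption. We obtain the next order of the energy, which is smaller than the leading one by only a logarithm. We also prove convergence of the full three-dimensional density to an explicit axially symmetric body.

We first state the result. We then solve a one-dimensional problem, which produces the cycloid and an upper bound on the energy. The matching lower bound follows from resolving the dipolar interaction into length scales. We close with the consequences for dipolar gases and magnetic domains.

## Large self-bound droplets

### Energy functional

For dipoles polarized along $z$, the extended Gross–Pitaevskii energy is [4,5]

$$
E=\int\Big[\frac{\hbar^2}{2m}|\nabla\psi|^2-\frac{g_{dd}-g_s}{2}|\psi|^4+\frac25\gamma_{\rm QF}|\psi|^5\Big]d^3r+\frac{3g_{dd}}2D\big[|\psi|^2\big],
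$$

$$
D[n]=\int_{\mathbf k,p}\frac{p^2}{k^2+p^2}\,|\hat n(\mathbf k,p)|^2 .
$$

Here $\mathbf k$ and $p$ are the transverse and axial wavevectors, and $\int_{\mathbf k,p}=\int d^2k\,dp/(2\pi)^3$. The contact and dipolar couplings are $g_s$ and $g_{dd}$, and $\gamma_{\rm QF}>0$ measures the quantum fluctuations. We fix $\epsilon_{dd}=g_{dd}/g_s>1$. Replacing $\psi$ by $|\psi|$ cannot raise the energy, so we take $\psi\ge0$.

The saturation density, bulk chemical potential and healing length are given by

$$
\sqrt{n_0}=\frac{5(g_{dd}-g_s)}{6\gamma_{\rm QF}},\qquad \mu_0=-\frac{(g_{dd}-g_s)n_0}{6},\qquad \frac{\hbar^2}{2m\xi^2}=|\mu_0| .
$$

Put $\psi=\sqrt{n_0}\,u$ and measure lengths in units of $\xi$. Then $E=\mu_0N+|\mu_0|n_0\xi^3F[u]$, where

$$
F[u]=\int\big[|\nabla u|^2+W(u)\big]+\beta D[u^2],\qquad W(u)=u^2(1-u)^2(1+2u), \tag{1}
$$

and $\beta=9\epsilon_{dd}/(\epsilon_{dd}-1)$. Let $F(V)$ be the infimum of (1) at fixed $\int u^2=V=N/(n_0\xi^3)$. A flat surface parallel to the field has tension

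$$
\sigma=2\int_0^1\sqrt W\,du=\frac{6(1+\sqrt3)}{35},
$$

the same dimensionless value as in Bose mixtures [12].

### Main result

Define the cycloid $r_*(z)$ by

$$
z=\theta-\sin\theta,\qquad r_*=1-\cos\theta,\qquad 0\le\theta\le2\pi,
$$

with $r_*=0$ elsewhere. The body $\mathcal C=\{(\mathbf x,z):|\mathbf x|<r_*(z)\}$ has cross-section $A_*=\pi r_*^2$, with $A_*'=2\pi\sin\theta$. Direct integration gives

$$
v\equiv\int A_*\,dz=5\pi^2,\qquad \int2\pi r_*\,dz=6\pi^2,\qquad \int A_*'^2\,dz=4\pi^3 .
$$

With $\gamma$ Euler's constant, define the pure number $q$ by

$$
4\pi^3q=\int A_*'^2\Big(\ln\frac2{r_*}-\gamma\Big)dz-\int|\widehat{A_*'}(p)|^2\ln|p|\,\frac{dp}{2\pi}. \tag{2}
$$

For large $V$, let $\Lambda$ be the large root of

$$
\Lambda=\frac17\ln\frac Vv+\frac37\ln\frac{2\beta\Lambda}\sigma+q,
$$

and set

$$
R=\Big(\frac Vv\Big)^{2/7}\Big(\frac{\sigma}{2\beta\Lambda}\Big)^{1/7},\qquad L=\Big(\frac Vv\Big)^{3/7}\Big(\frac{2\beta\Lambda}{\sigma}\Big)^{2/7}.
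$$

**Theorem.** *As $V\to\infty$,*

$$
F(V)=7\pi^2\sigma^{6/7}(2\beta\Lambda)^{1/7}\Big(\frac V{5\pi^2}\Big)^{5/7}\Big[1+o\Big(\frac1\Lambda\Big)\Big]. \tag{3}
$$

*Let $u_V$ be ground states, or any states of norm $\int u_V^2=V$ with $F[u_V]\le F(V)+o(RL/\Lambda)$. After suitable translations,*

$$
\int\big|u_V(R\mathbf x,Lz)^2-1_{\mathcal C}(\mathbf x,z)\big|\,d^2x\,dz\to0. \tag{4}
$$

The error in (3) is small enough to resolve $q$, since shifting $\Lambda$ by a constant changes the energy at relative order $1/\Lambda$.

The constant can also be written in real space. We use the Fourier series of $\ln(1-\cos\theta)$, and the fact that $\ln|p|/p^2$ is the transform of $\frac12|z|(\ln|z|+\gamma-1)$ up to an additive constant. Euler's constant cancels, leaving

$$
q=2\ln2-\frac{11}6-\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}\cos\theta\cos\theta'\,|z-z'|\ln|z-z'|\,d\theta\,d\theta',
$$

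where $z=z(\theta)$ and $z'=z(\theta')$. An estimate by hand gives $q\approx0.2$. This value is not used below.

### Rescaled problem

Write $\kappa=R/L$. The definitions imply

$$
V=vR^2L,\qquad \Lambda=\ln\frac1\kappa+q,\qquad \frac1R=\frac{2\beta\Lambda\kappa^2}{\sigma},
$$

and the leading factor in (3) equals $7\pi^2\sigma RL$. The rescaled density $n(\mathbf x,z)=u(R\mathbf x,Lz)^2$ has mass $v$, and

$$
\frac{F[u]}{\sigma RL}=s+\frac{\mathcal D}{2\Lambda},\qquad s=\frac{\int(|\nabla u|^2+W)}{\sigma RL},\qquad \mathcal D[n]=\int_{\mathbf k,p}\frac{p^2|\hat n|^2}{k^2+\kappa^2p^2}.
$$

The theorem is thus a statement about the excess energy

$$
X=\Lambda(s-7\pi^2)+\tfrac12\mathcal D .
$$

We will construct states with $\limsup X\le0$. We will then show that any sequence with $X$ bounded above has $\liminf X\ge0$, and that $X\to0$ forces (4). Below, $C$ and $c$ denote positive constants independent of $V$ and of the auxiliary scales.

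## Surface tension against dipolar energy: the cycloid

### Optimal line density

A thin filament with circular cross-section $w(z)\ge0$ has, to leading order, the rescaled energy

$$
J[w]=\int\Big(2\sqrt{\pi w}+\frac{w'^2}{4\pi}\Big)dz .
$$

Up to scaling, this is the limit functional of Ref. [11]. Needle-shaped nuclei have a long history in magnetism [13], and a related profile problem is solved in Ref. [14]. We need the following sharp inequality, which is of Sz.-Nagy type [15].

**Lemma.** *For nonnegative $w\in H^1(\mathbb R)$ of mass $M=\int w$,*

$$
J[w]\ge7\pi^2(M/v)^{5/7}. \tag{5}
$$

*If $M_i\to v$ and $J[w_i]\to7\pi^2$, then translates of $w_i$ converge to $A_*$ in $L^1$. In particular, $A_*$ is the only minimizer of mass $v$, up to translation.*

*Proof.* Write $w=\pi r^2$ and $\max r=2a$. The function $U=2r-r^2/a$ is nonnegative, and $r$ rises from $0$ to $2a$ and returns to $0$. Hence

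$$
J-\frac Ma=\pi\int\big[U+(rr')^2\big]dz\ge4\pi\int_0^{2a}r\sqrt{2r-r^2/a}\,dr=2\pi^2a^{5/2}. \tag{6}
$$

The weighted arithmetic–geometric mean inequality gives

$$
\frac Ma+2\pi^2a^{5/2}=7\pi^2\Big[\frac57\frac{M}{va}+\frac27a^{5/2}\Big]\ge7\pi^2\Big(\frac Mv\Big)^{5/7},
$$

with equality only for $a^{7/2}=M/v$. This proves (5).

For the sequence $w_i$, it follows that $a_i\to1$. Place a maximum of each $w_i$ at the origin. The sequence is bounded in $H^1$, so a subsequence converges locally uniformly to some $w$ with $a=1$ and mass at most $v$.

By lower semicontinuity, $w$ gives equality in (6). It is therefore monotone on each side of its maximum and obeys $(rr')^2=2r-r^2$. The solutions are two half-arches of the cycloid, possibly separated by a plateau at $r=2$. The half-arches already carry mass $v$, so there is no plateau. Pointwise convergence and convergence of the masses give convergence in $L^1$. ∎

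### Trial state

The solution of $g'=\sqrt{W(g)}$ approaches $0$ and $1$ exponentially. Cutting off its tails gives a nondecreasing Lipschitz profile $g$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[\Lambda,\infty)$, and satisfies $\int(g'^2+W(g))\le\sigma+Ce^{-c\Lambda}$.

In the unscaled coordinates of (1), take $u=g\big(Rr_*(z/L)-|\mathbf x|\big)$. Since $\int r_*r_*'^2\,dz=\pi$,

$$
s\le(1+Ce^{-c\Lambda})\int2\pi r_*(1+\kappa^2r_*'^2)\,dz=6\pi^2+o(1/\Lambda).
$$

The rescaled density is an average of indicator functions of bodies with radius $r_t=(r_*-t)_+$, where $0\le t\le\Lambda/R$. Because $\mathcal D$ is convex, it suffices to bound $\mathcal D$ uniformly for these bodies.

Let $A_t=\pi r_t^2$. The transverse Fourier transform of such a body has $z$-derivative $A_t'J_0(kr_t)$, where $J_\nu$ denotes a Bessel function. We split the $\mathbf k$ integral at $k=\sqrt\kappa$.

For $k>\sqrt\kappa$, we drop $\kappa^2p^2$ from the denominator and use

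$$
\int_x^\infty J_0(t)^2\,\frac{dt}t=\ln\frac2x-\gamma+O(x^2). \tag{7}
$$

This region contributes at most

$$
\frac1{2\pi}\int A_t'^2\Big(\ln\frac{2}{\sqrt\kappa\,r_t}-\gamma\Big)dz+o(1).
$$

For $k<\sqrt\kappa$, we have $J_0=1+O(k^2)$. The correction has norm $O(\kappa)$ in the quadratic form $\mathcal D$, so this region contributes

$$
\frac1{2\pi}\int|\widehat{A_t'}|^2\Big(\ln\frac1{\sqrt\kappa\,|p|}+\frac12\ln(1+\kappa p^2)\Big)\frac{dp}{2\pi}+O(\kappa\sqrt\Lambda).
$$

To pass to the limit, note that $|A_t'|\le|A_*'|$. Also $|A_t''|\le2\pi(r_*'^2+r_*|r_*''|)\le6\pi/r_*$, and $\int_0^{2\pi}dz/r_*=2\pi$. Thus $|\widehat{A_t'}|\le C/(1+|p|)$ uniformly in $t$. Dominated convergence and (2) give

$$
\mathcal D\le2\pi^2\Big(\ln\frac1\kappa+q\Big)+o(1)=2\pi^2\Lambda+o(1).
$$

The mass falls short of $v$ by $O(\Lambda/R)$. Stretching along $z$ by a factor $1+O(\Lambda/R)$ restores it, and multiplies $F$ by at most the same factor. Hence $\limsup X\le0$.

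## Consequences of the long-range interaction: the lower bound

Now take any sequence of states with $V\to\infty$ and $X\le C$. Then $s\le C$ and $\mathcal D\le C\Lambda$. A priori such a cloud may be bent, porous or fragmented. The argument below covers all these cases.

### Replacing the diffuse surface

We use the Modica–Mortola inequality $|\nabla u|^2+W\ge2\sqrt W|\nabla_{\mathbf x}u|$ [16] and the coarea formula in each slice of fixed $z$. Put $\tau=\kappa^{1/4}$. Since $2\int_\tau^{1-\tau}\sqrt W\ge\sigma-C\tau^2$, there is a level $t\in(\tau,1-\tau)$ for which the slices of $\Omega=\{\sqrt n>t\}$ obey

$$
\int{\rm Per}(\Omega_z)\,dz\le s+C\kappa^{1/2}. \tag{8}
$$

We also have $\int W(\sqrt n)\le\sigma s/R\le C\kappa$. Outside $\Omega$, $n^2\le n\le W/\tau^2$. Inside $\Omega$, $(n-1)^2\le4W/\tau^2$. The inequality $1\le2n+4(n-1)^2$ then gives $|\Omega|\le C$, and

$$
\|n-1_\Omega\|_2^2\le C\kappa^{1/2},\qquad\|n-1_\Omega\|_1\le C\kappa^{1/4}. \tag{9}
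$$

By (8), a transverse shift by $\mathbf h$ changes $1_\Omega$ by at most $C|\mathbf h|$ in $L^1$, and hence also in squared $L^2$ norm. Averaging Plancherel's identity over $|\mathbf h|<1/H$ gives $\int_{k>H}|\widehat{1_\Omega}|^2\le C/H$.

Axial shifts are controlled by the short-range part of the dipolar energy,

$$
Y=\int_{\mathbf k,p}\frac{p^2|\hat n|^2}{1+k^2+\kappa^2p^2}\le C\Lambda .
$$

For $k\le H$,

$$
|e^{iph}-1|^2\le\min(4,h^2p^2)\le\big[h^2(1+H^2)+4\kappa^2\big]\frac{p^2}{1+k^2+\kappa^2p^2}.
$$

Choose $H=|h|^{-2/3}$, and use (9) to pass between $n$ and $1_\Omega$. For $|h|\le1$, and trivially for larger $h$,

$$
\|1_\Omega(\cdot,\cdot+h)-1_\Omega\|_1\le C(1+Y)|h|^{2/3}+C\kappa^{1/2}. \tag{10}
$$

Let $n_\rho$ be $n$ convolved along $z$ with a normalized Gaussian of standard deviation $\kappa\rho$. Equations (9) and (10) give

$$
e_\rho\equiv\|1_\Omega-n_\rho\|_1\le C(1+Y)(\kappa\rho)^{1/4},\qquad1\le\rho\le1/\kappa. \tag{11}
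$$

### Resolving the interaction into length scales

We adapt the Fefferman–de la Llave representation of the Coulomb potential [17] to tubes parallel to the field. Let $B_\rho(\mathbf y)$ be the transverse disc of radius $\rho$ centered at $\mathbf y$, and define

$$
w_{\mathbf y}(z)=\int_{B_\rho(\mathbf y)}n_\rho\,d^2x,\qquad\langle\,\cdot\,\rangle=\frac1{\pi\rho^2}\int(\cdot)\,d^2y,\qquad d(\rho)=\Big\langle\int w_{\mathbf y}'^2\,dz\Big\rangle .
$$

Each tube holds mass at most $v$, and $\langle\int w_{\mathbf y}\,dz\rangle=v$. With the disc form factor $j(t)=2J_1(t)/t$,

$$
d(\rho)=\pi\rho^2\int_{\mathbf k,p}p^2\,j(\rho k)^2e^{-\kappa^2\rho^2p^2}|\hat n|^2 .
$$

We will also use the increasing function

$$
P(t)=\frac12\int_0^tt'j(t')^2\,dt'=1-J_0(t)^2-J_1(t)^2=1-O(1/t).
$$

The tubes never overcount the dipolar energy, because for real $b$

$$
\frac12\int_0^\infty\rho\,j(\rho k)^2e^{-b^2\rho^2}d\rho\le\frac1{k^2+b^2}. \tag{12}
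$$

To see this, substitute $\nu=\rho^2k^2/4$ and put $x=4b^2/k^2$. The left side becomes $k^{-2}\int j^2e^{-x\nu}d\nu$, where $0\le j^2\le1$ and $\int j^2d\nu=1$. It is therefore at most $k^{-2}\int_0^1e^{-x\nu}d\nu$. Finally, $(1-e^{-x})/x\le(1+x/2)^{-1}$, which is equivalent to $\tanh(x/2)\le x/2$.

For fixed $K\ge1$ and small $\kappa$ we can now write, exactly,

$$
\mathcal D=\frac1{2\pi}\int_K^{1/(K\kappa)}d(\rho)\frac{d\rho}\rho+Q_K,\qquad Q_K=\int_{\mathbf k,p}p^2\,T_K|\hat n|^2, \tag{13}
$$

$$
T_K=\frac1{k^2+\kappa^2p^2}-\frac12\int_K^{1/(K\kappa)}\rho\,j(\rho k)^2e^{-\kappa^2\rho^2p^2}d\rho .
$$

By (12), $T_K$ is at least the omitted integral over $0<\rho<(1+k^2+\kappa^2p^2)^{-1/2}$. In that range $j^2$ and the exponential are bounded below. Hence $T_K\ge0$ and

$$
Q_K\ge cY. \tag{14}
$$

### A sharp bound at every scale

Fix $\rho\in[1,1/\kappa]$ and let $a_{\mathbf y}(z)=|\Omega_z\cap B_\rho(\mathbf y)|$. For almost every $\mathbf y$, the boundary of this intersection consists of the boundary of $\Omega_z$ inside the disc and the part of the circle inside $\Omega_z$. The planar isoperimetric inequality, integrated over $\mathbf y$ and $z$, gives

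$$
\Big\langle\int2\sqrt{\pi a_{\mathbf y}}\,dz\Big\rangle\le\int{\rm Per}(\Omega_z)\,dz+\frac{2|\Omega|}\rho. \tag{15}
$$

Moreover, $\langle\int|w_{\mathbf y}-a_{\mathbf y}|\,dz\rangle\le e_\rho$.

The square root is sensitive to dilute tails, so we remove them. Set $\tilde w_{\mathbf y}=(w_{\mathbf y}-e_\rho)_+$ and $M_{\mathbf y}=\int\tilde w_{\mathbf y}\,dz$. Pointwise,

$$
\sqrt{\tilde w}\le\sqrt a+\frac{|w-a|}{\sqrt{e_\rho}},\qquad w-\tilde w\le\sqrt{e_\rho a}+|w-a|,\qquad|\tilde w'|\le|w'| .
$$

Together with (8), (15) and $e_\rho\le C$, these give

$$
\langle J[\tilde w_{\mathbf y}]\rangle\le s+\frac{d(\rho)}{4\pi}+C\big(\kappa^{1/2}+\rho^{-1}+\sqrt{e_\rho}\big),\qquad\langle M_{\mathbf y}\rangle\ge v-C\sqrt{e_\rho}. \tag{16}
$$

Since $M_{\mathbf y}\le v$, the lemma implies $J[\tilde w_{\mathbf y}]\ge7\pi^2M_{\mathbf y}/v$ in every tube. The deficit

$$
\Delta(\rho)=\big\langle J[\tilde w_{\mathbf y}]-7\pi^2M_{\mathbf y}/v\big\rangle
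$$

is therefore nonnegative. Combining (11) and (16),

$$
s+\frac{d(\rho)}{4\pi}\ge7\pi^2+\Delta(\rho)-C\Big[\frac1\rho+\sqrt{1+Y}\,(\kappa\rho)^{1/8}\Big].
$$

The errors decay as powers away from the two ends of the range of scales, so they do not accumulate a logarithm. We integrate against $d\rho/\rho$ over the range in (13), whose logarithmic length is $\Lambda-q-2\ln K$. This yields the central estimate

$$
X\ge(q+2\ln K)(s-7\pi^2)+\frac{Q_K}2+\int_K^{1/(K\kappa)}\Delta\,\frac{d\rho}\rho-\frac{C\sqrt{1+Y}}{K^{1/8}}. \tag{17}
$$

Taking $K=1$ and using (14) gives $cY\le C+C\sqrt{1+Y}$. Consequently

$$
Y\le C,\qquad\int_1^{1/\kappa}\Delta\,\frac{d\rho}\rho\le C, \tag{18}
$$

and $Q_K$ is bounded for each fixed $K$.

### Formation of a single droplet

Fix a small $\delta>0$. By (18), for small $\kappa$ there is a radius $\rho\le e^{C/\delta}$ with $\Delta(\rho)\le\delta$. At this radius $e_\rho\to0$, so $\langle M_{\mathbf y}\rangle\ge v/2$. Some tube must then have $M_{\mathbf y}>0$ and

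$$
J[\tilde w_{\mathbf y}]\le(7\pi^2+2\delta)M_{\mathbf y}/v .
$$

Comparison with (5) gives $M_{\mathbf y}\ge v-C\delta$.

By the lemma, $\tilde w_{\mathbf y}$ is close in $L^1$ to a translate of $A_*$, with an error that vanishes as $\delta\to0$. The smoothing length $\kappa\rho$ tends to zero. Hence a cylinder of radius $e^{C/\delta}$ and length $7$ contains all the mass of $n$, up to an amount that vanishes on taking $\kappa\to0$ and then $\delta\to0$.

For different small $\delta$ these cylinders intersect, since each holds more than half the mass. One translation of each state therefore prevents any mass from escaping to infinity.

The transverse shift estimate, (9), (10) and (18) now allow us to apply the Kolmogorov–Riesz compactness theorem. Along a subsequence, $n$ and $1_\Omega$ converge in $L^1$ to $1_\omega$, for some set $\omega$ of volume $v$. In particular, $\hat n\to\widehat{1_\omega}$ uniformly.

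Let $A(z)=|\omega_z|$. Lower semicontinuity of the perimeter gives $\liminf s\ge\int{\rm Per}(\omega_z)\,dz$. For $p\ne0$ and any fixed $k_0>0$,

$$
\frac1\Lambda\int_{k<k_0}\frac{d^2k}{(2\pi)^2}\frac1{k^2+\kappa^2p^2}\to\frac1{2\pi}.
$$

Applying Fatou's lemma in $p$, and then letting $k_0\to0$, gives $\liminf\mathcal D/(2\Lambda)\ge\int A'^2/(4\pi)$. Since $X\le C$,

$$
7\pi^2\ge\int{\rm Per}(\omega_z)\,dz+\int\frac{A'^2}{4\pi}\,dz\ge J[A]\ge7\pi^2 .
$$

Equality holds throughout. Thus $A=A_*$ after a translation, almost every slice $\omega_z$ is a disc, and

$$
s\to6\pi^2. \tag{19}
$$

The centers $\mathbf c(z)$ of the discs are still undetermined. They are fixed by the next order of the energy.

### Near and far fields: the constant $q$ and axial symmetry

It remains to bound $Q_K$. Its integrand is nonnegative, so we can apply Fatou's lemma separately for $k<\sqrt\kappa$ and $k>\sqrt\kappa$. Define a constant $c_P$ by

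$$
\int_0^SP(t)\,\frac{dt}t=\ln S+c_P+o(1)\qquad(S\to\infty).
$$

*Far field.* For $k<\sqrt\kappa$, put $\mathbf k=\kappa\mathbf k'$. Then $\hat n\to\hat A_*(p)$, and

$$
\kappa^2T_K\to\frac1{k'^2+p^2}-\frac12\int_0^{1/K}\rho\,j(\rho k')^2e^{-\rho^2p^2}d\rho\ \ge0 .
$$

Integrate over $k'<H$ with measure $d^2k'/(2\pi)^2$, and bound the exponential by one. The result is at least

$$
\frac1{2\pi}\Big[\ln\frac H{|p|}-\int_0^{1/K}P(\rho H)\frac{d\rho}\rho\Big].
$$

Letting $H\to\infty$, we find that the far field contributes at least

$$
\frac1{2\pi}\int|\widehat{A_*'}|^2\Big(\ln\frac K{|p|}-c_P\Big)\frac{dp}{2\pi}. \tag{20}
$$

*Near field.* For $k>\sqrt\kappa$, we have $T_K\to P(Kk)/k^2$ pointwise. The transverse Fourier transform of $1_\omega$ is

$$
f(\mathbf k,z)=e^{-i\mathbf k\cdot\mathbf c(z)}A_*(z)\,j(kr_*(z)).
$$

Since $Q_K$ is bounded, $f(\mathbf k,\cdot)\in H^1$ for almost every $\mathbf k$. The diamagnetic inequality gives $|\partial_zf|\ge\big|\partial_z|f|\big|=|A_*'J_0(kr_*)|$. The near field therefore contributes at least

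$$
\frac1{2\pi}\int dz\,A_*'^2\int_0^\infty J_0(kr_*)^2P(Kk)\frac{dk}k+Z_K, \tag{21}
$$

where

$$
Z_K=\int\frac{d^2k}{(2\pi)^2}\frac{P(Kk)}{k^2}\int\Big(|\partial_zf|^2-\big(\partial_z|f|\big)^2\Big)dz\ge0 .
$$

The quantity $Z_K$ is the cost of displacing the centers, and it is nondecreasing in $K$.

Split the inner integral in (21) at $k=(Kr_*)^{-1/2}$ and use (7). As $K\to\infty$ it equals

$$
\ln\frac{2K}{r_*}-\gamma+c_P+o_K(1),
$$

uniformly in $z$ because $r_*\le2$.

The constant $c_P$ cancels between (20) and (21). By the definition (2) of $q$,

$$
\liminf Q_K\ge2\pi^2(q+2\ln K)+Z_K-o_K(1).
$$

We insert this into (17), together with (18) and (19). The terms in $q+2\ln K$ cancel, and letting $K\to\infty$ leaves

$$
\liminf X\ge\tfrac12\sup_KZ_K\ge0 .
$$

Every sequence with $X\le C$ has a subsequence of this kind. Together with the trial state, this proves (3).

For the states in the second part of the theorem, $X\to0$, so $Z_K=0$. For $k<1$, the modulus $|f|$ is positive on $0<z<2\pi$. The vanishing of $Z_K$ then forces the phase $e^{-i\mathbf k\cdot\mathbf c(z)}$ to be independent of $z$ for almost every such $\mathbf k$. Hence $\mathbf c$ is constant and $\omega$ is a translate of $\mathcal C$. This holds for every subsequential limit, which proves (4). ∎

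## Consequences for droplets and domains

### Size and binding

Apart from a vanishing fraction of its atoms, a large droplet fills a body of maximal radius $2R\xi$ and length $2\pi L\xi$ at density $n_0$. Its dimensions scale as

$$
\text{radius}\propto\frac{N^{2/7}}{(\ln N)^{1/7}},\qquad\text{length}\propto N^{3/7}(\ln N)^{2/7},\qquad\text{aspect ratio}\propto\frac1{N^{1/7}(\ln N)^{3/7}} .
$$

The exponents $1/4$ and $1/2$ of Refs. [7–9] may describe a finite range of atom numbers, but they are not the large-$N$ law. The limiting shape is also not an ellipsoid. At a distance $z$ from a tip its radius grows as $z^{2/3}$, compared with $z^{1/2}$ for an ellipsoid.

Equation (19) shows how the excess energy is shared. The surface carries $6/7$ of it, and the demagnetization term $\beta D$ carries $1/7$.

The chemical potential follows as well. Dilating a state of unit norm shows that $F(V)$ is an infimum of functions $aV^{1/3}+bV$ with $a\ge0$, and is therefore concave. Bounding its one-sided derivatives by chords, (3) gives $F'(V)\sim5F/(7V)\sim\sigma/R$. Hence

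$$
\frac{dE}{dN}=\mu_0\Big[1-\frac\sigma R\big(1+o(1)\big)\Big].
$$

### Other equations of state and magnetic domains

The proof uses only three properties of $W$: it is continuous, $W\ge cu^2(1-u)^2$ for $u\ge0$, and $W\le Cu^2(1-u)^2$ on $[0,1]$. The theorem therefore holds for any local equation of state with these properties, with the corresponding $\sigma$ and $\beta$. An example is stabilization by three-body repulsion, where $W=u^2(1-u^2)^2$. The cycloid and the number $q$ are unchanged.

The theorem also holds for the sharp-interface energy $\sigma\,{\rm Per}(\Omega)+\beta D[1_\Omega]$ at volume $V$. In the lower bound one takes $n=1_\Omega$, so that (8) and (9) are immediate. In the upper bound one uses $\mathcal C$ itself. For $\sigma=\beta=1$ this is the problem of Refs. [10,11]. We thus obtain its leading constant without a support assumption, the next order of its energy, and the axial symmetry of its limiting shape.

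In the normalization of Ref. [11], the cycloid has maximal radius $(8\sqrt7/5\pi^2)^{2/7}\approx0.79$. This differs from the numerical value $1.511$ quoted in the arXiv version of that work. The lemma above establishes minimality directly.

## Conclusions

We have derived the mass formula and limiting shape of a self-bound dipolar droplet. Every length scale between the width and the length of the droplet obeys the same sharp inequality, and the cycloid saturates it. The two ends of this range of scales fix the constant beside the logarithm and straighten the axis.

These are statements about the extended Gross–Pitaevskii functional at fixed $\epsilon_{dd}>1$, and we have not derived that functional from the many-body problem. The limit requires a droplet much wider than its healing length, and we give no rate of convergence. We therefore claim no quantitative accuracy at present experimental atom numbers. Error bounds at finite $N$, and the joint limit $\epsilon_{dd}\to1$, are natural next questions.
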